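\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Driving Rate Effects on Crackling Noise with Correlated and Intermittent Triggering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a finite driving rate $\Omega$ the avalanches that make up crackling noise overlap in time and merge into pulses. For Poisson triggering the rate is marginal when the adiabatic duration exponent is $\alpha=2$, and the pulse exponents are then linear in $\Omega$. Here we solve the overlap problem for a much larger class of processes, with correlations between avalanches, feedback of an avalanche on the next trigger, and waiting times of infinite mean. If the number of triggers in a time $t$ grows as $t^\theta$, we prove that the marginal point is $\alpha=1+\theta$, and we obtain the duration and size exponents above, at and below it. For marginal intermittent triggering the duration exponent solves $\Gamma(\alpha(\Omega)-1)/\Gamma(\alpha(\Omega)-\alpha)=-c$ with $c\propto\Omega^\theta$, of which the linear law is the case $\theta=1$. We also find the exact scaling function for the lengthening of a pulse, and an exact amplitude ratio.
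\end{abstract}

\maketitle

Magnets, martensites, porous solids and faults all turn a gradual load into a series of sudden events. In the adiabatic limit each of these avalanches ends before the next begins. Their durations and sizes then have power law densities $T^{-\alpha}$ and $S^{-\tau}$, with exponents shared by whole classes of materials \cite{SDM}. A measurement, however, is made at a nonzero driving rate $\Omega$. Avalanches overlap, and the detector records pulses, that is, maximal stretches of uninterrupted activity. To compare data with a universality class one must know how pulse exponents differ from avalanche exponents.

White and Dahmen \cite{WD} addressed this question by superposing independent avalanches triggered at Poisson times. They argued that the rate is irrelevant for $\alpha>2$, produces a runaway pulse for $\alpha<2$, and for $\alpha=2$ gives $\alpha(\Omega)=2-\kappa\Omega$ and $\tau(\Omega)=(3-\kappa\Omega)/2$. This linear law also holds in the ABBM model \cite{ABBM,DLW} and is seen in Barkhausen noise \cite{DZ}. Merging has since been studied in martensites and in models of neural activity \cite{PR,DL,Kor}.

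Exact results exist for the simplest triggers. Poisson pulses are the busy periods of an infinite-server queue, or the covered intervals of a random cutout. The Laplace transforms of their duration \cite{Tak,FFS,FY}, and of duration and size jointly \cite{MRST}, are known. For periodic triggers Denisov, Hinrichs, Kolb and Wachtel \cite{DHKW} proved the linear law for durations, with sharp asymptotics and a limit distribution (see also \cite{GGJR}). For renewal triggers there are criteria for runaway \cite{Zer,GG}. There are also limit theorems for the number of active avalanches when the mean waiting time is infinite \cite{Iks,MV}. We know of no determination of the pulse exponents in that case, or for correlated avalanches.

Real triggering need not be Poissonian. Successive avalanches of an elastic interface are correlated \cite{LT}, acoustic emission shows very broad waiting time distributions \cite{Baro}, and a large stress drop can delay the next event \cite{SN}. In this letter we derive the pulse exponents without assuming independence or a finite mean waiting time. The criterion $\alpha=2$ is replaced by $\alpha=1+\theta$, where $\theta\le1$ measures the sparseness of the triggers. The linear law survives correlations when $\theta=1$. When $\theta<1$ it gives way to nonlinear laws, which we find exactly.

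As in Ref.~\cite{WD}, we work at rates where avalanches overlap in time but not in space, so that their signals add. We take no cutoff and no detection threshold. Avalanche $n=0,1,\dots$ has duration $T_n>0$ and size $S_n>0$, and the next one is seeded a time $W_n\ge0$ after its start. The rate enters through these gaps. We write $\PP_n$ and $\EE_n$ for probability and expectation given the history before avalanche $n$. The history includes all $(T_k,S_k,W_k)$ with $k<n$, and may include hidden variables.

Throughout, $C$ and $\delta$ are positive constants that may change from line to line. They may depend on $\Omega$ and on fixed exponents, but not on $n$, the history or the scale variables. ``Uniformly'' refers to $n$ and the history, and $f\asymp g$ means $\delta g\le f\le Cg$. Put $\mu=\alpha-1>0$ and $\gamma=1/\sigma\nu z=\mu/(\tau-1)$, and take $1<\tau<2$, so that $\mu<\gamma$. For $t\ge1$ we assume
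\begin{gather}
\PP_n(T_n>t)+\PP_n(S_n>t^\gamma)\le Ct^{-\mu},\qquad
\PP_n(T_n>t,\ S_n>\delta t^\gamma)\ge\delta t^{-\mu},\tag{H1}\\
\EE_n\min(W_n,t)\asymp t^{1-\theta}\quad\text{for some }0<\theta\le1,\tag{H2}\\
\PP_n\big(W_n\ge\max(T_n,\delta)\big)\ge\delta.\tag{H3}
\end{gather}
Condition (H1) is adiabatic scaling, with $S\sim T^\gamma$. In (H2), $\theta=1$ means a bounded mean gap, while $\theta<1$ means gaps with a tail of order $t^{-\theta}$. In both cases $\PP_n(W_n>t)\le Ct^{-\theta}$. Condition (H3) says that an avalanche has some chance to end before the next seed. The three variables $T_n,S_n,W_n$ may depend on each other and on the past.

Let seed $0$ start a pulse. The time $X_n$ that the avalanches in progress still have to run when seed $n$ arrives obeys
\begin{equation}\label{rec}
X_0=0,\qquad Z_n=\max(X_n,T_n),\qquad X_{n+1}=(Z_n-W_n)_+ .
\end{equation}
This is the random exchange recursion of Ref.~\cite{HN}. The pulse contains $N=\min\{n\ge1:X_n=0\}$ avalanches. Its duration, its size and the duration of its longest avalanche are
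\[
\cT=\sum_{n<N}\min(W_n,Z_n),\qquad \cS=\sum_{n<N}S_n,\qquad M=\max_{n<N}T_n .
\]
For a runaway pulse ($N=\infty$) we set $\cT=\cS=\infty$. We define the pulse exponents by the cumulative tails $t^{1-\alpha(\Omega)}$ and $s^{1-\tau(\Omega)}$. Our bounds are uniform in the initial history, so they apply to every pulse in a record.

White and Dahmen identified two effects of overlap, swelling and absorption. Each provides a set of estimates.

(A) \emph{Swelling.} We follow a power $X_n^r$, as in Lamperti's method of Lyapunov functions \cite{Lam60,MPW}. Take $0<r\le1$ with $r<\mu$. At $X_n=x$ the mean increment, or drift, of $X_n^r$ is $u_n(x)-d_n(x)$, where
\[
u_n(x)=\EE_n[Z^r-x^r],\qquad d_n(x)=\EE_n[Z^r-(Z-W_n)_+^r],\qquad Z=\max(x,T_n).
\]
The first term is the swelling by a new avalanche, and the second is the passage of time. By (H1),
\begin{equation}\label{up}
u_n(x)=\int_x^\infty rt^{r-1}\PP_n(T_n>t)\,dt\le C(1+x)^{r-\mu}.
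\end{equation}
Concavity gives
\begin{equation}\label{conc}
rz^{r-1}\min(w,z)\le z^r-(z-w)_+^r\le z^{r-1}\min(w,z).
\end{equation}
Separating $T_n\le x$ from $T_n>x$, we find for $x\ge1$
\begin{equation}\label{down}
\delta x^{r-\theta}-Cx^{r-\mu}\le d_n(x)\le Cx^{r-\theta}+Cx^{r-\mu},
\end{equation}
while $d_n(x)\le C$ for $x\le1$.

Small values of $X_n$ are harmless. On the event in (H3) we have $X_{n+1}\le(X_n-\delta)_+$. From any $X_n\le x_0$ the pulse therefore ends within $k=\lceil x_0/\delta\rceil$ steps with probability at least $\delta^k$. Hence, for fixed $x_0>0$,
\begin{equation}\label{low}
\EE_m\,\#\{n:\ m\le n<N,\ X_n\le x_0\}\le C .
\end{equation}
Let $Y_n\ge-C$ be determined by the history, and let $\phi\ge0$ be bounded. Suppose the drift of $Y_n$ is at most $-\delta\phi(X_n)$ for $X_n>x_0$, and at most $C$ otherwise. Summing the drifts and using Eq.~(\ref{low}) gives, for $m<N$,
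\begin{equation}\label{foster}
\EE_m\sum_{m\le n<N}\phi(X_n)\le C(1+|Y_m|).
\end{equation}

(B) \emph{Absorption.} The first avalanche longer than $y\ge1$ outlasts everything in progress. We cut the pulse there, and define
\[
N_y=\min\big(N,\ 1+\min\{n:T_n>y\}\big),\qquad G(y)=\PP(M>y).
\]
The event $n<N_y$ is determined by the history before avalanche $n$, and it implies $X_n\le y$. At most one $n<N_y$ has $T_n>y$. Therefore
\begin{equation}\label{wald}
G(y)=\EE\sum_{n<N_y}\PP_n(T_n>y)\asymp y^{-\mu}\,\EE N_y .
\end{equation}
In particular $N_y$ is finite, and a runaway pulse has $M=\infty$ almost surely.

The function $G$ controls the pulse statistics. The same sum with the event $\{T_n>y,\ S_n>\delta y^\gamma\}$, and the inequality $\cT\ge M$, give
\begin{equation}\label{lower}
\PP(\cS>\delta y^\gamma)\ge\delta G(y),\qquad \PP(\cT>y)\ge G(y).
\end{equation}
If $M\le y$, then $N=N_y$. In that case $\cS>y^\gamma$ implies $\sum_{n<N_y}\min(S_n,y^\gamma)\ge y^\gamma$, and also $\cT\le\sum_{n<N_y}\min(W_n,y)$. Since $\mu<\gamma$, (H1) gives $\EE_n\min(S_n,y^\gamma)\le Cy^{\gamma-\mu}$. Markov's inequality, (H2) and Eq.~(\ref{wald}) now yield
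\begin{equation}\label{upper}
\PP(\cS>y^\gamma)\le CG(y),\qquad \PP(\cT>y,\ M\le y)\le Cy^{\mu-\theta}G(y).
\end{equation}

We also use a discrete form of Khas'minskii's lemma. Let $0\le\xi_n\le\ell$ be determined by the history before avalanche $n+1$. If $\EE_m\sum_{n\ge m}\xi_n\le C\ell$ for every $m$, then
\begin{equation}\label{geom}
\PP_m\Big(\sum_{n\ge m}\xi_n>v\ell\Big)\le Ce^{-\delta v},
\end{equation}
also when $m$ is a stopping time. Indeed, by Markov's inequality each further amount $(2C+1)\ell$ is accumulated with conditional probability at most $1/2$.

Equations (\ref{up}) and (\ref{down}) show that swelling and the passage of time balance when $\mu=\theta$. For that case, and $0<r<\mu$, define the scaled drift
\begin{equation}\label{psi}
\psi_n(x,r)=x^{\mu-r}\big[u_n(x)-d_n(x)\big]
=x^\mu\,\EE_n\Big[\big(\max(1,T_n/x)-W_n/x\big)_+^r-1\Big].
\end{equation}
There we assume that long avalanches can overlap the next seed, and that the scaled drift converges and self-averages. That is, for $t\ge1$ and for each $r\in(0,\mu)$,
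\begin{gather}
\PP_n\big(T_n>t,\ W_n<(1-\delta)T_n\big)\ge\delta t^{-\mu},\tag{H4}\\
\lim_{x\to\infty}\psi_n(x,r)=\psi_n(r),\qquad
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\EE_n\psi_{n+k}(r)=\Psi(r),\tag{H5}
\end{gather}
where both limits are uniform and $\Psi$ is not random. The second limit is automatic for independent, identically distributed triples $(T_n,S_n,W_n)$. It is also automatic when their law is selected by a finite irreducible Markov chain.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume} (H1)--(H3).

(1) \emph{If $\alpha>1+\theta$, the rate is irrelevant: $\PP(\cT>t)\asymp t^{1-\alpha}$ and $\PP(\cS>s)\asymp s^{1-\tau}$.}

(2) \emph{If $\alpha=1+\theta$ and} (H4), (H5) \emph{hold, the rate is marginal. The function $\Psi$ has at most one zero $q$ in $(0,\mu)$. Put $q=0$ if there is none. Then $\PP(\cT>t)=t^{-q+o(1)}$ and $\PP(\cS>s)=s^{-q/\gamma+o(1)}$, so that}
\begin{equation}\label{exps}
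\alpha(\Omega)=1+q,\qquad \tau(\Omega)=1+q/\gamma .
\end{equation}
\emph{Suppose also that $q>0$, that $|\psi_n(x,q)-\psi_n(q)|\le Cx^{-\eta}$ for some $\eta>0$, and that $\sum_{k\ge0}|\EE_n\psi_{n+k}(q)|\le C$. Then the two tails are $\asymp t^{-q}$ and $\asymp s^{-q/\gamma}$.}

(3) \emph{If $\alpha<1+\theta$, a pulse runs away with positive probability. Suppose also that $\theta<1$ and $\PP_n(W_n>t\ge T_n)\ge\delta t^{-\theta}$ for large $t$. Then the finite pulses obey a new power law,}
\begin{equation}\label{dual}
\PP(t<\cT<\infty)\asymp t^{-(\theta-\mu)},\qquad\text{that is,}\qquad\alpha(\Omega)=2+\theta-\alpha .
\end{equation}
\emph{If moreover $S_n\asymp(1+T_n)^\gamma$, then $\PP(s<\cS<\infty)=s^{-(\theta-\mu)/\gamma+o(1)}$.}
\medskip

\emph{Proof of case} (1). Take $r=\theta$. By Eqs.~(\ref{up}) and (\ref{down}), the drift of $X_n^\theta$ is at most $-\delta$ at large $X_n$. Equation (\ref{foster}) with $\phi=1$ gives
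\begin{equation}\label{steps}
\EE_m(N-m)\le C(1+X_m^\theta)\qquad(m<N).
\end{equation}
Thus $1\le\EE N_y\le C$ and $G(y)\asymp y^{-\mu}$. Equations (\ref{lower}) and (\ref{upper}) give everything except the upper bound for $\cT$.

For $y=2,4,8,\dots$, let $\cT^{(y)}$ be the part of $\cT$ from steps with $y/2<\max_{k\le n}T_k\le y$. Let $\cT^{(1)}$ be the part with $\max_{k\le n}T_k\le1$. The terms $\xi_n=\min(W_n,y)\mathbf 1_{n<N_y}$ satisfy $\EE_m\sum_{n\ge m}\xi_n\le Cy^{1-\theta}y^\theta$, by (H2) and Eq.~(\ref{steps}). For $y\ge2$, $\cT^{(y)}$ vanishes unless $M>y/2$, and it is at most $y+\sum_{n\ge N_{y/2}}\xi_n$. Applying Eq.~(\ref{geom}) at $m=N_{y/2}$, or at $m=0$ if $y=1$, gives
\[
\PP(\cT^{(y)}>vy)\le Cy^{-\mu}e^{-\delta v}.
\]
Let $t$ be a power of $2$, and suppose that $M\le t<\cT$. Since $\sum_{j\ge0}2^{-j/2}<4$, some $y=2^{-j}t$ has $\cT^{(y)}>2^{j/2}y/4$. Hence
\[
\PP(\cT>t)\le G(t)+Ct^{-\mu}\sum_{j\ge0}2^{j\mu}\exp(-\delta2^{j/2})\le Ct^{-\mu}.
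\]
Monotonicity extends this to all $t\ge1$.\done

\emph{Proof of case} (2). We first find the shape of $\Psi$. By (H4), $\PP_n(X_{n+1}>vx)\ge\delta(vx)^{-\mu}$ for $v,x\ge1$. The negative part of the bracket in Eq.~(\ref{psi}) is at most $\min(W_n/x,1)$. Together with Eq.~(\ref{up}), these bounds give
\[
\frac{\delta r}{\mu-r}-C\le\Psi(r)\le\frac{Cr}{\mu-r},
\]
with constants independent of $r$. The bracket is convex in $r$, with second derivative at least $1$ when $X_{n+1}>ex$. So $\Psi(r)-\delta r^2$ is convex. Thus $\Psi$ is strictly convex, $\Psi(0+)\le0$ and $\Psi(\mu-)=\infty$. It is therefore negative on $(0,q)$ and positive on $(q,\mu)$.

Next we remove the correlations from the drift with a bounded corrector, a device that goes back to Gordin \cite{Gor}. Fix $r$, let $\phi(x)=(1+x)^{r-\mu}$, and set
\[
b_n=\sum_{k=0}^{K-1}\Big(1-\frac kK\Big)\EE_n\psi_{n+k}(r),\qquad Y_n^{(r)}=X_n^r+b_n\phi(X_n).
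\]
The $b_n$ are bounded by Eqs.~(\ref{up}) and (\ref{down}), and
\[
\psi_n(r)+\EE_nb_{n+1}-b_n=\frac1K\sum_{k=1}^K\EE_n\psi_{n+k}(r).
\]
At $X_n=x$ the drift of $Y^{(r)}_n$ is
\begin{equation}\label{Ydrift}
x^{r-\mu}\psi_n(x,r)+\phi(x)(\EE_nb_{n+1}-b_n)+\EE_n\big[b_{n+1}\big(\phi(X_{n+1})-\phi(x)\big)\big].
\end{equation}
Put $\epsilon=x^{-r/2}$. The probability that $|X_{n+1}-x|>\epsilon x$ is at most $Cx^{-\mu}/\epsilon$, since $\mu=\theta\le1$. As $\phi\le1$, the last term of Eq.~(\ref{Ydrift}) is $O(\epsilon\phi(x)+x^{-\mu}/\epsilon)=O(x^{-r/2}\phi(x))$. For $r\ne q$, choose $K$ large and then $x_0$ large. By (H5), for $X_n>x_0$ the drift is at most $-\delta\phi(X_n)$ if $r<q$, and at least $\delta\phi(X_n)$ if $r>q$.

We now turn the sign of a drift into a bound on $G$. The value $X_{N_y}$ is zero unless the last step had $T_n>y$, in which case it is $(T_n-W_n)_+$. By (H1), (H4) and Eq.~(\ref{wald}),
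\begin{equation}\label{over}
\EE X_{N_y}^r=\EE\sum_{n<N_y}\EE_n\big[(T_n-W_n)_+^r;\ T_n>y\big]\asymp y^rG(y).
\end{equation}
Let $Y_n$ be determined by the history, with $|Y_n-X_n^r|\le X_n^r/2+C$. Its drift is bounded for $X_n\le x_0$. Up to step $N_y$ it is dominated by the integrable variable $C(y^r+X_{N_y}^r)$, so optional stopping applies.

If the drift is nonpositive above $x_0$, Eq.~(\ref{low}) gives $\EE Y_{N_y}\le C$. Equation (\ref{over}) then gives $G(y)\le Cy^{-r}$.

If the drift is nonnegative above $x_0$, work on the event $E=\{X_1>x_1\}$, which has positive probability by (H4). Stop at $N_y$ or at the first $n\ge1$ with $X_n\le x_0$, whichever comes first. This gives
\[
(x_1^r/2-C)\,\PP(E)\le\tfrac32\,\EE X_{N_y}^r+(\tfrac32x_0^r+C)\,\PP(E).
\]
For a large fixed $x_1$ we obtain $\EE X_{N_y}^r\ge\delta$, and so $G(y)\ge\delta y^{-r}$.

Letting $r$ approach $q$ from both sides gives $G(y)=y^{-q+o(1)}$; for $q=0$ the upper bound is just $G\le1$. Equations (\ref{lower}) and (\ref{upper}) with $\mu=\theta$ transfer this to $\cT$ and $\cS$.

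Under the additional hypotheses, define $Y^{(q)}$ with $b_n=\sum_{k\ge0}\EE_n\psi_{n+k}(q)$. Then $\psi_n(q)+\EE_nb_{n+1}-b_n=0$, so the drift (\ref{Ydrift}) is $O(x^{q-\mu-\eta'})$ with $\eta'=\min(\eta,q/2)$. Choose $q-\eta'<r<q$. At large $x$, $Y^{(q)}+Y^{(r)}$ has negative drift and $Y^{(q)}-Y^{(r)}$ has positive drift. Both lie within $X_n^q/2+C$ of $X_n^q$. Hence $G(y)\asymp y^{-q}$.\done

\emph{Proof of case} (3). Put $p=\theta-\mu$ and $f(x)=\min(1,(x_0/x)^p)$, with $x_0$ large. At $X_n=x>x_0$, the increase of $f$ in one step is at most $2\min(W_n/x,1)$. On the event $\{T_n>3x,\ W_n\le x\}$, whose probability is at least $\delta x^{-\mu}$, $f$ decreases by at least $(1-2^{-p})f(x)$. The drift is thus at most $(C-\delta x_0^p)x^{-\theta}\le0$. For $x\le x_0$, $f$ is already maximal. So $f(X_n)$ is a supermartingale, and $\PP_m(N<\infty)\le f(X_m)$ for $m\le N$. Taking $m=1$ gives $\PP(N=\infty)\ge\delta$. Hence $G\asymp1$ and $\EE N_y\asymp y^\mu$.

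Now take $m=N_y$, and separate $W_n\le y/2$ from $W_n>y/2$ in the last step:
\begin{equation}\label{finiteM}
\PP(M>y,\ N<\infty)\le C\,\EE N_y\,\big[y^{-\mu}f(y/2)+y^{-\theta}\big]\le Cy^{-p}.
\end{equation}
With Eq.~(\ref{upper}) this is the upper bound in Eq.~(\ref{dual}).

For the lower bound, fix $K$ so large that $\EE(N_{Ky}-N_y)\ge y^\mu$. At each step $N_y\le n<N_{Ky}$ we already have $M>y$, and the event $W_n>Ky\ge T_n$ ends the pulse. These endings are disjoint, so $\PP(M>y,\ N<\infty)\ge\delta y^{\mu-\theta}$.

If $S_n\asymp(1+T_n)^\gamma$, this also gives the lower bound for sizes. For the upper bound take $\xi_n=S_n\mathbf 1_{n<N_y,\,T_n\le y}\le Cy^\gamma$. We have $\EE_n\xi_n\le Cy^{\gamma-\mu}$, and $\EE_m(N_y-m)_+\le Cy^\mu$ by (H1). Equation (\ref{geom}) gives $\PP(\cS>vy^\gamma,\ M\le y)\le Ce^{-\delta v}$. Set $v=\ln^2s$ and $y^\gamma=s/v$, and add Eq.~(\ref{finiteM}).\done

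\medskip
In the marginal case it remains to compute $\Psi$. We do this for three kinds of triggering, keeping (H1)--(H3). We say that a sequence self-averages if it obeys the second limit in (H5).

(i) \emph{Correlated triggering with a finite mean gap} ($\alpha=2$). Suppose that $t\,\PP_n(T_n>t)\to A_n$ and $\EE_n[W_n;W_n>t]\to0$ uniformly. Let $A_n$ and $\EE_nW_n$ self-average to $A$ and $1/\lambda$. Then (H4) holds, because $\PP_n(W_n>t/2)=o(1/t)$. By Eq.~(\ref{conc}), the variable whose mean is $x^{1-r}d_n(x)$ is at most $W_n$. It tends to $rW_n$ uniformly for bounded $T_n$ and $W_n$. With Eq.~(\ref{up}) this gives $\Psi(r)=Ar/(1-r)-r/\lambda$. For $c=\lambda A<1$,
\begin{equation}\label{linear}
\alpha(\Omega)=2-c,\qquad\tau(\Omega)=\tau-(\tau-1)c .
\end{equation}
With $a$ seeds per unit field, $\lambda=a\Omega$. The law of Ref.~\cite{WD}, with $\kappa=aA$, therefore holds for correlated avalanches and extends to every $1<\tau<2$. The correlations do not even change the slope.

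(ii) \emph{Intermittent triggering} ($\alpha=1+\theta<2$). Suppose that, uniformly,
\begin{equation}\label{tails}
t^\theta\PP_n(T_n>t)\to A_n,\qquad t^\theta\PP_n(W_n>t)\to B_n,\qquad t^\theta\PP_n(T_n>t,\ W_n>t)\to0,
\end{equation}
and let $A_n$ and $B_n$ self-average to $A$ and $B$. The last limit holds if gaps and durations are conditionally independent, and it implies (H4).

By Eq.~(\ref{conc}), replacing $Z$ by $x$ in $d_n(x)$ changes $\psi_n(x,r)$ by at most
\begin{equation}\label{cross}
2x^\theta\,\EE_n\big[(T_n/x)^r\min(W_n/x,1);\ T_n>x\big].
\end{equation}
The part with $W_n\le\epsilon x$ is at most $C\epsilon$. The rest tends to zero by the last limit in Eq.~(\ref{tails}) and H\"older's inequality, using a moment of $T_n$ of order between $r$ and $\theta$. So the error (\ref{cross}) vanishes uniformly. Dominated convergence then gives $x^{\theta-r}d_n(x)\to B_n\int_0^1r(1-v)^{r-1}v^{-\theta}dv$, and
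\[
\Psi(r)=\frac{Ar}{\theta-r}-B\,\frac{\Gamma(1-\theta)\Gamma(1+r)}{\Gamma(1+r-\theta)} .
\]
Since $\Psi(0+)=-B<0$, there is always a zero $q\in(0,\theta)$. It solves
\begin{equation}\label{main}
\boxed{\ \frac{\Gamma(q)}{\Gamma(q-\theta)}=-c,\qquad c=\frac{A}{B\,\Gamma(1-\theta)}\ }
\end{equation}
Speeding up the drive rescales the gaps as $1/\Omega$, so $c\propto\Omega^\theta$. At $\theta=1$ the equation for $q$ would read $q=1-c$, which is the linear law. For $\theta<1$ one has $q\simeq\theta-c/\Gamma(\theta)$ at small $c$, so the exponents are not analytic in $\Omega$ at the adiabatic point. At large $c$ one has $q\simeq\theta B/A$. In contrast to Eq.~(\ref{linear}), $\alpha(\Omega)$ stays above $1$ at every rate.

(iii) \emph{Triggering delayed by a stress drop.} Take independent, identically distributed avalanches with $\PP(T>t)\simeq At^{-\mu}$ and $\mu<1$. As in time-predictable fault models \cite{SN}, let the gap be a constant $w_0$ plus a reloading time proportional to $S_n/\Omega$. Then $\theta=\tau-1=\mu/\gamma$. For $\gamma>1$ case (1) applies, and the rate is irrelevant although $\alpha<2$.

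For slip at constant speed, $S_n\propto T_n$, we have $W_n=w_0+T_n/\omega$ with $\omega\propto\Omega$. Now $\theta=\mu$ for \emph{every} $1<\alpha<2$, without tuning, and (H4) holds for $\omega>1$. Put $h(v)=(\max(1,v)-v/\omega)^r-1$. The term $w_0$ changes Eq.~(\ref{psi}) by $O(x^{\mu-1})$, so dominated convergence gives $\Psi(r)=A\int_0^\infty h'(v)v^{-\mu}dv$. The exponent solves
\begin{equation}\label{drop}
\frac{(1-1/\omega)^q}{\mu-q}=\omega^{-\mu}\int_0^{1/\omega}v^{-\mu}(1-v)^{q-1}\,dv .
\end{equation}
The root tends to $\mu$ as $\omega\downarrow1$. It reaches zero at the finite $\omega$ for which Eq.~(\ref{drop}) holds with $q=0$.

For intermittent triggering we can go beyond exponents and find the distribution of the swelling itself. Let $R_m$ be the time from seed $m$ to the end of the pulse, with $R_N=0$. Without further avalanches it would equal $X_m$.

\medskip\noindent\textbf{Theorem 2.} \emph{In setting} (ii) \emph{let $A_n=A$ and $B_n=B$, and put $\rho=A/(A+B)$. Given the history, as $X_m\to\infty$ the ratio $X_m/R_m$ converges in law. The limit equals $1$ with probability $1-\rho$, and on $0<v<1$ it has the density}
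\begin{equation}\label{beta}
\rho\,\frac{\sin\pi q}{\pi}\,v^{q-1}(1-v)^{-q}.
\end{equation}
\emph{Moreover $\PP(\cT>t)$ is regularly varying with index $-q$, and}
\begin{equation}\label{ratio}
\lim_{t\to\infty}\frac{\PP(\cT>t)}{\PP(M>t)}=\frac{\rho\,\theta\sin\pi q}{\pi q\,(\theta-q)} .
\end{equation}

For periodic triggers, Ref.~\cite{DHKW} obtains the density (\ref{beta}) with $\rho=1$ and $q=1-c$. Intermittency adds a finite probability that a long avalanche does not swell at all. Its value $1-\rho$ agrees with the geometric limit law found for the related Bernoulli sieve \cite{Iks}.

\emph{Proof.} If $V$ has the claimed limit law, then
\[
w(x)\equiv\EE e^{-x/V}=(1-\rho)e^{-x}+\frac{\rho}{\Gamma(q)}\int_x^\infty v^{q-1}e^{-v}dv,
\]
as one checks by differentiating in $x$. Put
\[
g=e^xw,\qquad k=g'-g=e^xw'=-(1-\rho)-\rho x^{q-1}/\Gamma(q).
\]
We have $|g'(x)|\le Cx^{q-1}$ and $|w'(x)|\le Cx^{q-1}e^{-x/2}$. With $Jf(x)=\int_0^x(x-v)^{-\theta}f(v)\,dv$, we claim that
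\begin{equation}\label{harm}
A\int_x^\infty v^{-\theta}w'(v)\,dv-Be^{-x}Jg'(x)=0 .
\end{equation}
Since $g(0)=1$, we have $(Jg)'=x^{-\theta}+Jg'$, and therefore $(e^{-x}Jg')'=e^{-x}[x^{-\theta}+(Jk)']$. Equation (\ref{main}) states exactly that $(Jx^{q-1})'=-(A/B)x^{q-1-\theta}$. With $B\rho=A(1-\rho)$, this gives $x^{-\theta}+(Jk)'=-(A/B)x^{-\theta}k$. So the left side of Eq.~(\ref{harm}) has zero derivative. It vanishes at infinity, which proves the claim.

Now fix a large scale $y$, and consider $e^{-t_n/y}w(X_n/y)$, where $t_n=\sum_{m\le j<n}\min(W_j,Z_j)$. It starts at $w(X_m/y)$ and ends at $e^{-R_m/y}$, since $N<\infty$ by Theorem 1. Its drift is $e^{-t_n/y}\Delta_n$, with
\[
\Delta_n=\EE_n\big[w(Z_n/y)-w(X_n/y)\big]+\EE_n\Big[e^{-Z_n/y}\big(g(X_{n+1}/y)-g(Z_n/y)\big)\Big].
\]
The bounds on $w'$ and $g'$ dominate these two terms by $u_n$ and $d_n$ with $r=q$. Thus
\begin{equation}\label{dom}
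|\Delta_n|\le Ce^{-X_n/2y}\,y^{-q}(1+X_n)^{q-\theta}.
\end{equation}
Let $x=X_n/y$ lie in a compact subset of $(0,\infty)$. The estimate (\ref{cross}) with $r=q$ lets us replace $Z_n$ by $X_n$ in the second term. Then $y^\theta\Delta_n$ converges uniformly to the left side of Eq.~(\ref{harm}), which is zero. Equation (\ref{dom}) covers small and large $x$. For fixed $0<r<q$ we conclude that $|\Delta_n|\le o(1)\,y^{-r}(1+X_n)^{r-\theta}$ as $y\to\infty$, uniformly in $X_n$. Summing with Eq.~(\ref{foster}) for $Y^{(r)}$ gives
\begin{equation}\label{lap}
\big|\EE_me^{-R_m/y}-w(X_m/y)\big|\le o(1)\,y^{-r}(1+X_m^r).
\end{equation}
The limit law follows from the continuity theorem for Laplace transforms.

For the tail, let $\Phi(y)=1-\EE e^{-\cT/y}$, and cut the pulse at $m=N_{\epsilon y}$. Discarding the time $t_*$ before the cut changes $\Phi(y)$ by at most $\EE\min(t_*/y,1)$. Steps with $T_n\le\epsilon y$ contribute at most $C\epsilon G(\epsilon y)$ to this, by (H2) and Eq.~(\ref{wald}). The step with $T_n>\epsilon y$ contributes at most $(\epsilon+o(1))G(\epsilon y)$, by Eq.~(\ref{tails}).

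Summing over steps as in Eq.~(\ref{wald}), and using Eq.~(\ref{tails}), gives $\PP(X_m>v\epsilon y)/G(\epsilon y)\to v^{-\theta}$ for $v\ge1$. Equations (\ref{lap}) and (\ref{over}) then show that, as $y\to\infty$ at fixed $\epsilon$,
\[
\frac{\Phi(y)}{G(\epsilon y)}=\int_1^\infty\big[1-w(\epsilon v)\big]\,\theta v^{-1-\theta}dv+O(\epsilon)+o(1).
\]
We have $1-w(x)\le Cx^q$, and $1-w(x)\simeq\rho x^q/\Gamma(1+q)$ at small $x$. Since $q<\theta<1$, it follows that
\[
\lim_{\epsilon\to0}\limsup_{y\to\infty}\Big|\frac{\Phi(y)}{Q\,\epsilon^qG(\epsilon y)}-1\Big|=0,\qquad Q=\frac{\rho\,\theta}{(\theta-q)\Gamma(1+q)} .
\]
Comparing the pairs $(\epsilon,y)$ and $(\epsilon/v,vy)$ gives $\Phi(vy)/\Phi(y)\to v^{-q}$. The pair $(\epsilon,y/\epsilon)$ then gives $\Phi(y)/G(y)\to Q$. Karamata's Tauberian theorem \cite{BGT} states that if $\Phi$ is regularly varying with index $-q\in(-1,0)$, then $\PP(\cT>y)\simeq\Phi(y)/\Gamma(1-q)$. This yields the regular variation and Eq.~(\ref{ratio}).\done

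\medskip
Equation (\ref{main}) does not require a material with unusual nucleation, because the intermittency can be supplied by the drive. Keep the Poisson seeds of Ref.~\cite{WD}, with density $a$ per unit field. Let the applied field be the running maximum of a Brownian motion of variance $2Dt$. The time needed to advance the field by $h$ exceeds $t$ with probability $\operatorname{erf}(h/\sqrt{4Dt})$. The gaps are therefore independent, with $\theta=1/2$ and $B=1/(a\sqrt{\pi D})$. This drive is marginal for $\alpha=3/2$, where
\[
\frac{\Gamma(\alpha(\Omega)-1)}{\Gamma(\alpha(\Omega)-3/2)}=-aA\sqrt D ,
\]
and $D$ plays the role of the rate. Amorphous magnets under stress have $\alpha\approx1.5$, and their exponents do not depend on the rate of a linear ramp \cite{DZ}. To the extent that their avalanches superpose, we predict rate dependent exponents under this drive. Any other $1<\alpha<2$ can be made marginal by a drive whose pauses have tail exponent $\alpha-1$.

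In summary, for superposed avalanches obeying (H1)--(H3), the relevance of the driving rate is decided by the sign of $\alpha-1-\theta$. At the marginal point the pulse exponents are given by the zero of a single function $\Psi$, which plays the role of the Lamperti exponent of a self-similar process \cite{Lam72}. Whenever that zero exists, $(\alpha(\Omega)-1)/(\tau(\Omega)-1)$ keeps its adiabatic value $1/\sigma\nu z$. The linear law is one solution, and it is unchanged by self-averaging correlations. Intermittent and delayed triggering give the nonlinear laws (\ref{main}) and (\ref{drop}), and the finite pulses in the runaway regime obey Eq.~(\ref{dual}). Spatial overlap, detection thresholds, and self-excitation strong enough to violate our uniform bounds are not covered by these results.

\end{document}
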